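\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The growth rate of permutations sortable by two stacks in series.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The permutations sortable by a deque, and those sortable by two stacks in
parallel, have been enumerated by functional equations. For two stacks in
series there is no comparable solution, and the published bounds on the growth
rate $\kappa$ are $8.156$ and $13.374$. We prove that $11.8<\kappa<12.8$. For
the lower bound we construct a family of pairwise inequivalent sequences of
operations with an algebraic generating function. These sequences drain the
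stacks, and we show that they can be balanced against their mirror images at no
exponential cost. The upper bound comes from a normal form which avoids several
infinite families of factors. Both proofs end in calculations small enough for a
pocket calculator.
\end{abstract}

\section{Introduction}

Knuth \cite{K68} showed that the permutations which can be produced by one stack
are counted by the Catalan numbers. His work, and that of Even and Itai
\cite{EI71}, Tarjan \cite{T72} and Pratt \cite{P73}, left three machines whose
enumeration remained open for decades: two stacks in parallel, the deque, and
two stacks in series. Albert and Bousquet-M\'elou \cite{AB15} characterised the
generating function of the first by functional equations. Elvey Price and
Guttmann \cite{EG17} expressed the generating function of the second in terms of
that of the first, and Elvey Price \cite{E19} went on to prove that these two
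have the same growth rate, which is numerically $8.2814\ldots$.

Much less is known about the third machine. Let $s_n$ be the number of
permutations of length $n$ that two stacks in series can produce from the
identity. Passing to inverses, this is also the number that they can sort. We
have $s_{m+n}\ge s_ms_n$ and $s_n\le 27^n$, so the growth rate
\[\kappa=\lim_{n\to\infty}s_n^{1/n}\]
exists. Pierrot and Rossin \cite{PR} proved that sortability can be decided in
polynomial time. Exact enumerations are known for restricted machines: the
growth rate is $8$ if both stacks must be kept in order \cite{AMR}, and
$2+2\sqrt5$ if the first stack has depth two \cite{ELR}. For the unrestricted
machine, Albert, Atkinson and Linton \cite{AAL10} used large automata to show
that
\[8.156\le\kappa\le13.374 .\]
We know of no later improvement of either bound. Elvey Price and Guttmann
\cite{EG15} computed $s_n$ for $n<20$, and their series analysis gave the
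non-rigorous estimate $\kappa=12.45\pm0.15$.

We have not found the generating function of $s_n$, or the exact value of
$\kappa$. Our result determines $\kappa$ to within about four per cent.

\begin{thm}\label{main}
The growth rate of permutations sortable by two stacks in series satisfies
\[11.8<\kappa<12.8 .\]
\end{thm}

In particular, two stacks are exponentially more powerful in series than in
parallel, a comparison which the bound $8.156$ does not decide.

The difficulty with lower bounds is that a typical permutation is produced by
many sequences of operations. The natural remedy is to move an item from the
first stack to the second only when there is a visible reason for doing so.
Sequences with this property are pairwise inequivalent. However, the numerous
ones output more items than they input, so they do not produce permutations. Our
main observation is that this bias is harmless. The mirror image of such a
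sequence fills the stacks at the rate at which the original empties them, and a
bounded number of spacer items lets us recover both halves from the permutation
that they produce together. This turns a problem about walks confined to the
quarter plane into one about unconfined walks, where algebraic generating
functions are available.

In the next section we define lazy words and prove that they are pairwise
inequivalent. In Section \ref{sec:enum} we enumerate a large family of them. In
Section \ref{sec:analysis} we prove the mirror lemma and deduce the lower bound.
Section \ref{sec:upper} contains the upper bound, and we close with some open
questions.

\section{Notation and lazy operation sequences}

The machine has three operations. The operation $\rho$ \emph{inputs} the next
item to the first stack, $\lambda$ \emph{transfers} the top item of the first
stack to the second stack, and $\mu$ \emph{outputs} the top item of the second
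stack. We abbreviate $\rho\lambda\mu$ to $\tau$. An \emph{operation sequence} is
a word in $\rho,\lambda,\mu$ which can be carried out starting from empty
stacks, and which leaves them empty.

We also need to apply arbitrary words. For this we place an unlimited supply of
distinct items in the input and in each stack. The \emph{effect} of a word is
the resulting state of the machine, including the order of the output. Two words
are \emph{equivalent}, written $w\equiv w'$, if they have the same effect. Items
never move backwards, so equivalent words use each letter equally often and
move the same items. Replacing a factor of an operation sequence by an
equivalent word therefore gives an operation sequence for the same permutation.

The \emph{mirror image} $w^*$ of $w$ is obtained by reversing $w$ and exchanging
$\rho$ with $\mu$. It describes $w$ run backwards, with the input and output
exchanged and the two stacks exchanged. Hence two words are equivalent if and
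only if their mirror images are.

\begin{defn}
The \emph{type} of a word is obtained by deleting every $\lambda$. A word is
\emph{eager} if each of its factors of the form $\rho\lambda^k\mu$, with
$k\ge0$, has $k=1$.
\end{defn}

Eager output goes back to Pratt \cite{P73}, and the next lemma is the analogue
of a lemma used in \cite{AB15,EG17}. For stacks in series, not every achievable
permutation can be produced eagerly \cite{PR}, but this does not matter for a
lower bound.

\begin{lemma}\label{type}
Equivalent eager words have the same type.
\end{lemma}

\begin{proof}
Suppose that the types of $w$ and $w'$ first differ at a place where $w$ has
$\rho$ and $w'$ has $\mu$. Let $x$ be the item output by this $\mu$. Then $x$ is
already in one of the stacks, and it is also the next item to be output by $w$.
The last $\rho$ of $w$ before this output begins a factor $\rho\lambda^k\mu$.
Since $k=1$, the item output is the one which has just been input. This is not
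$x$, a contradiction.
\end{proof}

\begin{defn}
An \emph{early transfer} in a word is an occurrence of the factor $\lambda\rho$.
Let $z$ and $i$ be the items moved by this $\lambda$ and this $\rho$,
respectively. Let $y$ be the top item of the second stack just before the
maximal run of $\lambda$'s which ends with this $\lambda$. The early transfer is
\emph{justified} if one of the following happens later in the word:
\begin{itemize}
\item[(J1)] an item $o$, which was in the first stack before $i$ was input, is
transferred while $z$ and $i$ are both in the second stack;
\item[(J2)] $y$ is output while an item $j$ is in the first stack, where either
$j=i$, or $j$ was input while $z$ and $i$ were both in the second stack.
\end{itemize}
A word is \emph{lazy} if it is eager and all of its early transfers are
justified.
\end{defn}

Note that a concatenation of lazy words, each ending in $\mu$, is lazy.

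\begin{prop}\label{unique}
Equivalent lazy words are equal.
\end{prop}

\begin{proof}
Let $w\equiv w'$ be distinct lazy words, with longest common prefix $p$. By
Lemma \ref{type} they have the same type, so they input and output the same
items in the same order. Exchanging them if necessary, we have
$w=p\lambda^r\alpha\cdots$ and $w'=p\alpha\cdots$, where $r\ge1$ and
$\alpha\in\{\rho,\mu\}$. If $\alpha=\mu$ they output different items, so
$\alpha=\rho$. Thus $w$ has an early transfer here. Define $z,i,y$ as above.
Just after $p\rho$ has been applied in $w'$, the item $i$ lies above $z$ in the
first stack, and $y$ is in the second stack.

Suppose that (J1) holds. Append enough $\mu$'s to both words that $w$ outputs
$z$. Then $w$ outputs $o,i,z$ in this order. In $w'$, the items $i$ and $z$ lie
above $o$ in the first stack, so they are transferred before $o$, first $i$ and
then $z$. Neither is output before $o$. So $z$ lies above $i$ in the second
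stack and is output before it, a contradiction.

Now suppose that (J2) holds, and consider the moment at which $w'$ outputs $y$.
The item $j$ is then in one of the stacks. It is not in the second, because $y$
was there before $j$ was input and is now on top. So in $w'$ the item $j$ stays
in the first stack from its input until the output of $y$. In $w$ the item $z$
lies above $y$, so $z$ is output before $y$. Hence in $w'$ the item $z$ has left
the first stack when $j$ is input. In particular $j\ne i$, and so neither $z$
nor $i$ has been output at that time. Since $w'$ transfers $i$ before $z$, it
outputs $z$ before $i$. But in $w$ the item $i$ lies above $z$ in the second
stack, so it is output first. This is again a contradiction.
\end{proof}

\section{Enumeration}\label{sec:enum}

We give each $\rho$ and each $\mu$ the weight $X$, and each $\lambda$ the weight
$Z$. The weight of a word is the product of the weights of its letters, and we
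write
\[t=X^2Z .\]

A \emph{padding} is a possibly empty Dyck word with up-step $\rho$ and down-step
$\lambda\mu$. A padding outputs exactly the items that it inputs, moves no other
item, and has no early transfer. Paddings are counted by the Catalan series $c$,
where $c=1+tc^2$.

A \emph{push} is a letter $\rho$ followed by a padding. An \emph{ascent} is a
concatenation of pushes and letters $\lambda$, and its \emph{shape} is the word
in $\rho,\lambda$ obtained by deleting the paddings. We regard the shape as a
path with up-step $\rho$ and down-step $\lambda$. An \emph{arch} of \emph{size}
$g\ge1$ is an ascent whose shape is a primitive Dyck path of half-length $g$. It
leaves the first stack unchanged and adds $g$ items to the second. Arches are
counted by the series $u$, where $u=XZc/(1-u)$.

The next definition is recursive in the length of the words.

\begin{defn}\label{def:exit}
An \emph{exit} $e$, with \emph{cost} $d(e)$, is a word of one of three forms:
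\begin{itemize}
\item[(E1)] $\lambda^k\mu\, e_1\cdots e_k$, where $k\ge0$ and the $e_i$ are
exits. The cost is $k+d(e_1)+\cdots+d(e_k)$.
\item[(E2)] $\rho^a\tau e_1$, where $a\ge0$ and $e_1$ is an exit. The cost is
$d(e_1)$.
\item[(E3)] $\rho^a\lambda^r$ followed by a tail of order $r$, where $a\ge0$ and
$r\ge1$. The cost is $r$ if $a=0$, and $r-1$ otherwise.
\end{itemize}
A \emph{tail of order} $r\ge1$ is a word $\beta\mu\, e_1\cdots e_{m+r}$ with the
following properties. The $e_i$ are exits. The word $\beta$ is a concatenation
of arches, of total size $m$, and of further pushes which we call \emph{free}.
It ends with a free push whose padding is non-empty. Finally:
\begin{itemize}
\item[(T1)] if a suffix of $\beta$ begins with one of these arches, and consists
of $f$ free pushes and arches of total size $g$, then
$d(e_1)+\cdots+d(e_g)<f$;
\item[(T2)] $d(e_1)+\cdots+d(e_{m+r})$ is less than the number of free pushes in
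$\beta$.
\end{itemize}
\end{defn}

\begin{defn}\label{def:block}
A \emph{chain} is a concatenation of arches and single letters $\lambda$ which
begins with a single $\lambda$. A \emph{block} is a word of one of four forms,
where $a\ge0$:
\begin{itemize}
\item[(B1)] $\lambda^k\mu$, where $k\ge0$.
\item[(B2)] $\rho^a\tau$.
\item[(B3)] $\rho^a\gamma A\lambda^k\mu$, where $k\ge1$, $\gamma$ is a chain,
and $A$ is an arch whose last push has non-empty padding.
\item[(B4)] $\rho^a\gamma$ followed by a tail of order $r$, where $\gamma$ is a
chain ending with a single $\lambda$, and $r$ is the length of the maximal run
of $\lambda$'s at the end of $\gamma$.
\end{itemize}
\end{defn}

\begin{lemma}\label{heights}
An exit $e$ lowers the height of the second stack by one, and this height first
falls below its initial value at the last letter of $e$. During $e$, the height
of the first stack never falls more than $d(e)$ below its initial value.
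\end{lemma}

\begin{proof}
We use induction on the length. Both statements are immediate for (E1) and (E2).
In (E3), the word $\rho^a\lambda^r\beta\mu$ raises the second stack by $m+r-1$,
and is followed by $m+r$ exits. This gives the first statement. By (T2), the
first stack never falls during a tail below its height at the start of the tail.
So the largest fall during $e$ is $\max(r-a,0)\le d(e)$.
\end{proof}

\begin{lemma}\label{parse}
Each exit, and each concatenation of blocks, arises in only one way from
Definitions \ref{def:exit} and \ref{def:block}.
\end{lemma}

\begin{proof}
We show that a word which begins with a block determines this block and all of
its constituents. The initial factor of the form $\rho^a\lambda^k\mu$ or
$\rho^a\lambda^k\rho$, with $a$ maximal, identifies (B1) and (B2), and separates
them from (B3) and (B4).

In the last two cases the block begins with an ascent followed by $\mu$. The
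shape of this ascent ends with $\lambda\lambda$ in (B3), and with $\rho$ in
(B4). Delete factors $\rho\lambda\mu$ from the word for as long as possible. Two
such factors cannot overlap, so the set of deleted letters does not depend on
the order of deletion. The paddings of the ascent are deleted, but its shape and
the following $\mu$ survive. So this $\mu$ is the first surviving $\mu$, and we
recover the ascent, its paddings and its shape, and hence which case we are in.

In (B4), the chain $\gamma$ ends when the part of the shape after $\rho^a$ first
attains its minimum. In both cases the arches, free pushes and single letters
$\lambda$ are found by matching up-steps with down-steps. In (B4) this
determines $m$ and $r$, and the exits $e_1,\ldots,e_{m+r}$ are then delimited by
Lemma \ref{heights}. The same argument applies to (E1), (E2) and (E3), and
induction on the length completes the proof.
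\end{proof}

\begin{lemma}\label{lazy}
Exits and blocks are lazy.
\end{lemma}

\begin{proof}
Again we use induction. All of these words end in $\mu$, so only (E3), (B3) and
(B4) need attention. Since (E3) is the case $\gamma=\lambda^r$ of (B4), it
suffices to consider blocks.

The last push of the initial ascent has non-empty padding. So every factor
$\rho\lambda^k\mu$ lies in a padding or in one of the exits $e_i$, and the block
is eager. The early transfers inside the exits are justified by induction. The
others correspond to the factors $\lambda\rho$ of the shape.

If the shape later falls below the level of such a factor, then the step with
which it first does so satisfies (J1). Indeed $i$ has been transferred by then,
and the only items output in the meantime belong to paddings. This covers every
early transfer of (B3). It also covers those of (B4) which lie in the interior
of $\gamma$ or in the interior of an arch.

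There remain the early transfers at the end of an arch of $\beta$, and the one
at the end of $\gamma$. Let $j$ be the item input by the first free push after
the early transfer. Either $j=i$, or $i$ is the first item of an arch, in which
case $z$ and $i$ are both in the second stack when $j$ is input.

Consider the end of an arch, and let $f$ and $g$ be as in (T1) for the suffix
beginning with this arch. At the end of $\beta$ there are at most $g$ items
above $y$, so $y$ is output during $\mu e_1\cdots e_g$. At the end of $\beta$
there are also exactly $f-1$ items above $j$. By (T1) and Lemma \ref{heights},
$j$ stays in the first stack throughout $\mu e_1\cdots e_g$. So (J2) holds. For
the early transfer at the end of $\gamma$ there are $m+r$ items above $y$, and
the same argument applies with (T2) in place of (T1).
\end{proof}

\begin{thm}\label{gf}
Let $\theta$ and $E$ be the power series in $X$ and $Z$, without constant term,
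which satisfy
\begin{align}
\theta&=Xc+ZE\theta^2,\label{theta}\\
E&=\frac{X}{1-ZE\theta}+\frac{tE}{1-X}
 +\frac{tZE\theta^2}{1-\theta}\left(\theta+\frac{X}{1-X}\right).\label{E}
\end{align}
Then the generating function of blocks is
\begin{multline}\label{T}
T=\frac{X}{1-Z}+\frac1{1-X}\Bigg[t+\frac{XZ^2tcu}{(1-Z)(1-Z-u)}\\
+\frac{Xtc\,\theta}{1-\theta}\cdot\frac{ZE}{1-ZE}
\left(1+\frac{XZ^2cE}{(1-Z-u)(1-uE)}\right)\Bigg].
\end{multline}
\end{thm}

\begin{proof}
We first count tails. Remove the last push of $\beta$ and read the rest of
$\beta$ from right to left. Attach to each arch of size $g$ the next $g$ exits
from the list $e_1,e_2,\ldots$, and call the result a \emph{loaded arch}. Its
cost is the sum of the costs of its exits. We now have a walk starting at $0$,
in which a free push is a step $+1$ and a loaded arch of cost $k$ is a step
$-k$. Condition (T1) says precisely that this walk stays non-negative.

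Let $G_k$ count such walks which end at $k$, and put $\theta=XcG_0$. Cutting a
walk at its last visits to $0,1,\ldots,k-1$ gives $G_k=G_0\theta^k$. Let $E$
count exits, and let $U$ count loaded arches, each with the additional weight
$\theta^{\mathrm{cost}}$. Removing the last step of a walk which ends at $0$
gives $G_0=1+G_0U$, so
\[\theta=\frac{Xc}{1-U}.\]
A loaded arch is a primitive Dyck path in which each matched pair of steps has
weight $XcZE$. Hence $U=XcZE/(1-U)=ZE\theta$, and \eqref{theta} follows.

If the last $r$ exits of a tail have total cost $k$, then (T2) says that the
walk ends at a height of at least $k$. Such walks are counted by
$G_0\theta^k/(1-\theta)$. The last push has weight $X(c-1)$, and the following
$\mu$ has weight $X$. Since $(c-1)/c=tc$, tails of order $r$ are counted by
$PE^r$, where
\[P=\frac{X^2(c-1)G_0}{1-\theta}=\frac{Xtc\,\theta}{1-\theta}.\]

The forms (E1) and (E2) contribute the first two terms of \eqref{E}. The form
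(E3) contributes
\[\sum_{r\ge1}P(ZE)^r\theta^{r-1}\left(\theta+\frac X{1-X}\right)
=\frac{PZE}{1-U}\left(\theta+\frac X{1-X}\right),\]
which is the third term, because $1/(1-U)=\theta/(Xc)$. The two equations
determine the coefficients of $\theta$ and $E$ recursively.

Now we count blocks. The forms (B1) and (B2) contribute $X/(1-Z)$ and $t/(1-X)$.
Chains are counted by $Z/(1-Z-u)$, and the arches allowed in (B3) by
$u(c-1)/c=tcu$. This gives the second term in the square brackets.

For (B4), we must count the chains $\gamma$ with an additional weight $E$ for
each letter of the final run of $\lambda$'s. Let $u_*$ count arches with this
additional weight. An arch consists of a push, a sequence of arches and a
$\lambda$, so $u_*=XcZE\,(1+u_*/(1-u))$. That is, $u_*=XcZE/(1-uE)$. The chain
$\gamma$ is either a non-empty run of $\lambda$'s, or such a run preceded by a
chain and an arch. So the required series is
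\[\frac{ZE}{1-ZE}\left(1+\frac{Zu_*}{1-Z-u}\right).\]
Multiplying by $P/(1-X)$ gives the last term of \eqref{T}.
\end{proof}

\section{Analysis}\label{sec:analysis}

A concatenation of blocks need not be an operation sequence. The following lemma
shows that we only have to balance the number of transfers against the total
number of inputs and outputs. The inputs need not balance the outputs.

\begin{lemma}[Mirror lemma]\label{mirror}
Let $W$ be a non-empty set of words, each containing $a$ letters $\rho$, $\ell$
letters $\lambda$ and $b$ letters $\mu$, where $a+b=2\ell>0$. Suppose that, for
every $N$, the $|W|^N$ concatenations of $N$ words of $W$ are pairwise
inequivalent. Then $\kappa^\ell\ge|W|$.
\end{lemma}

\begin{proof}
Each word of $W$ has length $L=3\ell$, and lowers both stacks by
$\delta=\ell-a=b-\ell$. The hypothesis is unchanged if we replace $W$ by its
mirror image, so we may assume that $\delta\ge0$. For
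$v_1,\ldots,v_N,w_1,\ldots,w_N\in W$, consider the word
\[\rho^{2L}\lambda^L\;\cdot\; v_1^*\cdots v_N^*\;\cdot\;\rho^{7L}\;\cdot\;
w_N\cdots w_1\;\cdot\;\mu^L(\lambda\mu)^{8L}.\]
This is an operation sequence on $2N\ell+9L$ items. We call the moment just
before $w_N$ the \emph{middle}.

Suppose that we know the permutation produced, and also which items are in the
second stack at the middle. The numbers of inputs and outputs before the middle
are fixed. The first stack is always in input order, and the second is always in
output order. So we know the whole state of the machine at the middle, and hence
just after $v_N^*$. We also know the states before $v_1^*$ and after $w_1$,
because the first and last factors are fixed. Therefore we know the effects of
$v_1^*\cdots v_N^*$ and of $w_N\cdots w_1$. By hypothesis these determine all of
the $v_p$ and $w_q$.

We claim that the permutation determines which stack each item occupies at the
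middle, apart from a number of items which is bounded independently of $N$. If
$\delta=0$ this is clear, as the stacks then hold only $9L$ items. So let
$\delta\ge1$. During $v_p^*$, both stack heights are within $L$ of $L+p\delta$.
During $w_q$, the height of the second stack is within $L$ of $L+q\delta$, and
that of the first is within $L$ of $8L+q\delta$.

Consider an item which is input during $v_p^*$, where $p\delta>3L$, and which
has not been output at the middle. Its position in the first stack, counted from
the bottom, is within $L$ of $L+p\delta$. There are two cases.
\begin{itemize}
\item It is still in the first stack at the middle. Then it is transferred
either in the last factor, or during some $w_q$ with $q\delta\le p\delta-5L$.
The same alternative therefore holds for its output.
\item It is in the second stack at the middle. Then it was transferred during
some $v_{p'}^*$ with $|p-p'|\delta\le2L$. Its position in the second stack is at
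least $p'\delta>L$, so it is output during some $w_q$. We have
$|q-p'|\delta\le2L$, and so $q\delta\ge p\delta-4L$.
\end{itemize}
The label of the item determines $p$, and its place in the permutation
determines the factor which outputs it. So the permutation distinguishes the two
cases. Only a bounded number of items have been left out, which proves the
claim.

It follows that $|W|^{2N}\le C\,s_{2N\ell+9L}$, where $C$ does not depend on
$N$. Letting $N\to\infty$ gives the result.
\end{proof}

From now on we fix $t>0$, set $Z=t/X^2$, and write $T(X)\in(0,\infty]$ for the
total weight of all blocks. A block with letter counts $a,\ell,b$ has weight
$t^\ell X^{a+b-2\ell}$. Every integer power of $X$ is convex for $X>0$, so
$T(X)$ is convex.

\begin{prop}\label{criterion}
If $T(X)>1$ for all $X>0$, then $\kappa>1/t$.
\end{prop}

\begin{proof}
The blocks $\mu$ and $\lambda\lambda\mu$ have weights $X$ and $t^2X^{-3}$, and
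the sum of these exceeds $1$ outside a compact interval of values of $X$. By
compactness, there is a finite set of blocks containing these two whose total
weight $F(X)$ has a minimum $M>1$.

Choose blocks from this set independently, with probabilities proportional to
their weights at the minimising value of $X$. The integer $a+b-2\ell$ then has
mean zero. By the local limit theorem, the constant term of the Laurent
polynomial $F(X)^N$ is at least $M^N/N$ for infinitely many $N$.

By Lemma \ref{parse}, this constant term is the sum of $t^\ell$ over a set of
distinct words, each a concatenation of blocks with $a+b=2\ell$. These words
have $O(N^2)$ different letter counts. So for some $N$ there is a set $W$ of
them, all with the same letter counts, such that $|W|t^\ell>1$. Concatenations
of words of $W$ are lazy by Lemma \ref{lazy}, and so they are pairwise
inequivalent by Proposition \ref{unique}. Lemma \ref{mirror} now gives
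$\kappa^\ell\ge|W|>t^{-\ell}$.
\end{proof}

The blocks (B1) and (B2) alone have total weight $X/(1-Z)+t/(1-X)$. When
$t=(3-\sqrt5)/8$, this has its minimum value $1$ at $X=1/2$. So these two forms
already give $\kappa\ge6+2\sqrt5=10.47\ldots$. We now use all four.

\begin{thm}\label{lower}
$\kappa>11.8$.
\end{thm}

\begin{proof}
Take $t=1/11.8$, so that $c=1.103126\ldots$. The right-hand sides of
\eqref{theta} and \eqref{E} expand with non-negative coefficients. So if these
equations have a positive real solution at which the denominators are positive,
then the series $\theta$ and $E$ converge, and their values form the least such
solution. Using \eqref{theta}, we can rewrite \eqref{E} as $E=\mathcal
E(\theta)$, where
\[\mathcal E(\theta)=\left(1-\frac t{1-X}\right)^{-1}
\left[\frac\theta c+\frac{t(\theta-Xc)}{1-\theta}
\left(\theta+\frac X{1-X}\right)\right].\]
The function $Xc+Z\theta^2\mathcal E(\theta)-\theta$ is convex on $[Xc,1)$ and
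positive at $Xc$. Hence its least root is the one at which it changes sign from
positive to negative. Locating this root and substituting into \eqref{T} gives
the following values, each with an error of less than $10^{-4}$. All of the
denominators in \eqref{E} and \eqref{T} are positive at these points.
\[
\begin{array}{c|cccc|c}
X&Z&u&\theta&E&T(X)\\\hline
0.460&0.40050&0.28373&0.61223&0.69809&1.00313\\
0.465&0.39193&0.27874&0.61983&0.70980&1.00236\\
0.470&0.38364&0.27396&0.62752&0.72185&1.00249
\end{array}
\]
By convexity, $T$ lies above each of its chords outside the interval spanned by
that chord. The chord over $[0.460,0.465]$ shows that $T(X)>1.001$ for
$X\le0.460$ and for $0.465\le X\le0.470$. The chord over $[0.465,0.470]$ shows
the same for $0.460\le X\le0.465$. For $X\ge0.470$ we use one further value. At
$X=0.475$ we find $\theta=0.63529$, $E=0.73426$ and $T=1.00346$, to the same
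accuracy. The chord over $[0.465,0.470]$ gives $T(X)>1.001$ on
$[0.470,0.475]$, and the increasing chord over $[0.470,0.475]$ gives it for all
larger $X$. So Proposition \ref{criterion} applies.
\end{proof}

\section{The upper bound}\label{sec:upper}

As in \cite{AAL10}, we bound $\kappa$ from above by excluding factors which can
be replaced by smaller equivalent words. We exclude several infinite families at
once. The relation $UV\equiv VU$ below appears in \cite{EG15}, and the special
treatment of $\tau$ follows the treatment of right-to-left minima in \cite{PR}.

In this section we regard $\tau$ as a fourth letter. An \emph{input Dyck word}
has up-step $\rho$ and down-step $\lambda$. An \emph{output Dyck word} has
up-step $\lambda$ and down-step $\mu$. A \emph{phase} is a possibly empty word
in $\rho,\lambda,\mu$ such that:
\begin{itemize}
\item it outputs none of the items that it inputs;
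\item it has no factor $\rho\mu$;
\item it has no factor $UV$, where $U$ is a non-empty input Dyck word and $V$ is
a non-empty output Dyck word.
\end{itemize}
The following words, in which $a,k,r,i_1,\ldots,i_p\ge1$ and $p\ge0$, are called
\emph{reducible}:
\begin{itemize}
\item[(R1)] $\lambda\tau$;
\item[(R2)] $\lambda\rho^a\tau^kV$, where $V$ is an output Dyck word of
half-length $a$;
\item[(R3)] $\lambda\rho^a\tau^k\mu\,\lambda^{i_1}\mu^{i_1}\cdots
\lambda^{i_p}\mu^{i_p}\lambda^r$, where $a=r+i_1+\cdots+i_p$.
\end{itemize}

\begin{lemma}\label{normal}
Every permutation produced by two stacks in series is produced by a word which
consists of phases separated by letters $\tau$, and which has no reducible
factor.
\end{lemma}

\begin{proof}
Order the letters by $\mu<\rho<\tau<\lambda$. Among the operation sequences for
the permutation, keep those with the greatest number of letters $\tau$. Among
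these, keep those with the lexicographically least type. Let $w$ be the
lexicographically least word that remains.

Suppose that a factor of $w$ without $\tau$ inputs and outputs the same item. A
shortest such factor has the form $\rho f\lambda g\mu$, where the three
displayed letters move that item. The items transferred in $f$ are exactly those
input in $f$, and by minimality none of them is output in $f$. So every $\mu$ of
$f$ precedes every $\lambda$ of $f$. Since $\rho\mu\equiv\mu\rho$, we have
$\rho f\equiv\mu^m\rho U$ for some input Dyck word $U$. By mirror symmetry,
$g\mu\equiv V\mu\rho^{m'}$ for some output Dyck word $V$. But
$\rho U\lambda V\mu\equiv V\tau U$, so we can increase the number of letters
$\tau$, a contradiction.

The replacements $\rho\mu\to\mu\rho$ and $UV\to VU$ preserve the effect and
decrease the type. Hence the factors of $w$ between its letters $\tau$ are
phases.

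Finally, the words (R1), (R2) and (R3) are equivalent to
\[\tau\lambda,\qquad \rho^a\tau^kV\lambda,\qquad
\rho^r\lambda^r\rho^{i_p}\lambda^{i_p}\cdots\rho^{i_1}\lambda^{i_1}
\tau^k\lambda\mu^{1+a-r},\]
respectively. Each of these has the same type as the word that it replaces, and
begins with a smaller letter. So $w$ has no reducible factor.
\end{proof}

Primitive Dyck words of either kind are counted by the series $v$, where
$v=XZ/(1-v)$.

\begin{lemma}\label{phase}
The generating function $\Phi$ of phases is coefficientwise at most
\[\Phi_0=\left(\frac{1-v}{1-v-X}\right)^2\frac1{(1-v)^2-Z}.\]
\end{lemma}

\begin{proof}
In a phase, no $\mu$ occurs while an item $j$ input in that phase is in the
first stack. Otherwise the first $\mu$ after the input of $j$ would be preceded
by a $\lambda$, and would output an item input after $j$. By mirror symmetry, no
$\rho$ occurs while the second stack contains an item which is output later in
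the phase.

It follows that a phase is a concatenation of primitive Dyck words of the two
kinds, and of single letters $\rho$, $\lambda$, $\mu$ whose items make no other
move in the phase. A single $\rho$ is followed only by single $\rho$'s and input
Dyck words. A single $\mu$ is preceded only by single $\mu$'s and output Dyck
words. So the prefix ending with the last single $\mu$, and the suffix beginning
with the first single $\rho$, each contribute at most $1/(1-X/(1-v))$. The part
between them is a sequence of single $\lambda$'s and primitive Dyck words, in
which an input Dyck word is never immediately followed by an output Dyck word.
Such sequences are counted by $1/(1-Z-2v+v^2)$.
\end{proof}

\begin{thm}\label{upper}
$\kappa<12.8$.
\end{thm}

\begin{proof}
Give the letter $\tau$ a separate weight $s$, and put
\[\sigma=\frac s{1-s},\qquad B=\frac{t(1-t)}{(1-2t)(1-XZ)}.\]
The reducible words (R1), (R2) and (R3) have total weights $Zs$, $Z\sigma(c-1)$
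and $Z\sigma B$, respectively.

We count the words of Lemma \ref{normal} by the cluster method \cite{GJ}, that
is, by inclusion--exclusion over marked reducible factors. No reducible word is
a prefix of another. Each contains a factor $\lambda\tau$ or $\lambda\rho$ at
its start and nowhere else. So two reducible factors overlap only when the last
letter of a word (R3) is the first letter of another reducible word. The signed
generating function of clusters is therefore
\[-Z\,\frac{s+\sigma(c-1+B)}{1+\sigma B}.\]
Each factor excluded from a phase begins with $\rho$ and ends with $\mu$. So
adding letters $\lambda,\mu$ at the start of a word, or letters $\lambda,\rho$
at its end, does not affect whether it is a phase. Consequently a cluster can
stand between any two phases, just as a letter $\tau$ can. The words consisting
of phases separated by letters $\tau$, with no reducible factor, are thus
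counted by $1/K(s)$, where
\[K(s)=\frac1\Phi-s+Z\,\frac{s+\sigma(c-1+B)}{1+\sigma B}.\]

Take $t=1/12.8$ and $X=0.49$. Then, to seven decimal places,
\[Z=0.3253853,\qquad v=0.1990661,\qquad c=1.0934003,\qquad B=0.1015498 .\]
The series $\Phi_0$ converges here, and $1/\Phi_0=0.0476410$. At $s=t$ we have
$\sigma=5/59$, and the last term of $K$ equals $0.0305337$. By Lemma
\ref{phase},
\[K(t)\ge 1/\Phi_0-0.078125+0.0305336>4\cdot10^{-5}.\]
For $0\le s\le t$, the derivative of the fraction multiplying $Z$ is less than
$2$. Hence $K$ is decreasing, and so positive, on $[0,t]$. The series $1/K(s)$
has non-negative coefficients, so it converges at $s=t$ by Pringsheim's theorem.

When $s=t$, a word producing a permutation of length $n$ has weight $t^n$. So
Lemma \ref{normal} shows that $\sum s_nt^n$ converges. All of the strict
inequalities used above persist when $t$ is increased slightly, and therefore
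$\kappa<12.8$.
\end{proof}

Theorems \ref{lower} and \ref{upper} together prove Theorem \ref{main}.

\section{Conclusion}

We have reduced the interval known to contain the growth rate for two stacks in
series from $[8.156,13.374]$ to $(11.8,12.8)$. The new interval contains the
numerical estimate $12.45\pm0.15$ of \cite{EG15}.

Neither argument is optimal. Our blocks omit some lazy words, and there are
further ways to justify an early transfer and further reducible factors. The
proof of Proposition \ref{criterion} applies to any uniquely decodable family of
words whose concatenations are pairwise inequivalent, so a larger family can be
substituted directly.

The exact enumeration remains open. It would be of particular interest to know
whether $s_n$ can be computed in polynomial time, as the corresponding numbers
for a deque and for two stacks in parallel can.

\end{document}
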